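\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\height}{h}
\DeclareMathOperator{\genus}{\mathbf{g}}
\DeclareMathOperator{\size}{size}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{Algebraic functions at Liouville numbers:\\ a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

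\begin{document}

\maketitle

\begin{abstract}
Bilu and Marques proved that an algebraic function of degree~$m$ and genus at least~$2$, with symmetric or alternating Galois group, takes $U_m$-values at all $\LL$-numbers. We give a short proof, in which the group theory is replaced by taking the trace of a differential. We also show that the theorem of Faltings, on which the original proof rests, is not needed: the Mordell--Weil theorem and Thue's method suffice, and they give the result in genus~$1$ as well.
\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

Let $\height(\cdot)$ be the absolute logarithmic height. Call a complex transcendental number~$\kappa$ \textit{well approximable in degree~$k$} if there are algebraic numbers~$\beta_n$ of degree~$k$ such that
$$
\height(\beta_n)\to\infty, \qquad \frac{-\log|\kappa-\beta_n|}{\height(\beta_n)}\to\infty .
$$
If~$m$ is the least such~$k$, then~$\kappa$ is a \textit{$U_m$-number}, and we write $\kappa\in U_m$. Thus~$U_1$ is the set of Liouville numbers. LeVeque~\cite{Le53} obtained $U_m$-numbers as $m$th roots of a particular Liouville number, and Bilu and Marques~\cite{BM26} showed that the $m$th root may be replaced by a general algebraic function. The purpose of this article is to simplify their proof.

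An \textit{algebraic function of degree~$m$} is a holomorphic function~$u$ on an open subset of~$\C$ which satisfies $P(z,u(z))=0$, where $P\in\Z[X,Y]$ is irreducible and $\deg_YP=m$. We call~$P$ its \textit{minimal polynomial}. The \textit{genus} $\genus(u)$ is that of the field $\Q(z,u)$. The \textit{Galois group} of~$u$ is that of $P(z,Y)$ over $\Q(z)$, acting on the~$m$ roots.

\subsection{$\LL$-numbers}

A real number~$\lambda$ is an \textit{$\LL$-number} \cite{CMT21,BM26} if there are rational numbers~$\alpha_n$, positive numbers~$v_n$ and a constant $A>0$ such that, with $h_n:=\height(\alpha_n)$,
\begin{equation}
\label{edef}
h_n\to\infty, \qquad v_n\to\infty, \qquad |\lambda-\alpha_n|\le e^{-v_nh_n}, \qquad h_{n+1}\le Av_nh_n \quad (n\ge0).
\end{equation}
Such a number is a Liouville number, hence transcendental; an example is $\sum 2^{-n!}$. Whenever an $\LL$-number is given, we fix data as in~\eqref{edef}.

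\subsection{Results}

We prove the three theorems of~\cite{BM26}, the first two under weaker hypotheses.

\begin{theorem}
\label{throot}
Let $m>1$, and let $Q\in\Q[z]$ have at least two simple zeros if~$m$ is odd, and at least three if~$m$ is even. If~$\lambda$ is an $\LL$-number, then every $m$th root of $Q(\lambda)$ belongs to~$U_m$.
\end{theorem}

In \cite[Theorem~1.2]{BM26} five simple zeros are required when $2\mid m$, and four when~$m$ is odd and $3\mid m$. The main theorem is the following.

\begin{theorem}
\label{thgen}
Let~$u$ be an algebraic function of degree~$m$, with Galois group~$\SSS_m$ or~$\AAA_m$ and with $\genus(u)\ge1$. Then $u(\lambda)\in U_m$ for every $\LL$-number~$\lambda$ at which~$u$ is defined.
\end{theorem}

For $\genus(u)\ge2$ this is \cite[Theorem~1.3]{BM26}. Genus~$0$ must be excluded: the square of an $\LL$-number is an $\LL$-number, and its square roots lie in~$U_1$.

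\begin{theorem}[{\cite[Theorem~1.4]{BM26}}]
\label{thcomplex}
If a non-real algebraic number~$\gamma$ has degree~$m$ and Galois group~$\SSS_m$, then $\lambda+\gamma\in U_m$ for every Liouville number~$\lambda$.
\end{theorem}

The Diophantine input for Theorems~\ref{throot} and~\ref{thgen} is the next statement.

\begin{theorem}
\label{thirr}
Let~$s$ be an algebraic function of positive genus, defined at an $\LL$-number~$\lambda$. Then $s(\alpha_n)$ is rational for only finitely many~$n$.
\end{theorem}

In genus at least~$2$ this follows at once from the theorem of Faltings~\cite{Fa83} that a curve of such genus has finitely many rational points, and only this case is needed for the theorems as stated in~\cite{BM26}. A reader willing to quote Faltings may therefore skip Section~\ref{sirr}: \textit{the main theorem of\/~\cite{BM26} is then completely proved in the short Sections~\ref{sprem} and~\ref{sgen}}. Section~\ref{sirr} proves Theorem~\ref{thirr} directly, using nothing deeper than the Mordell--Weil theorem.

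\subsection{Earlier work}

Bilu and Marques first show that $P(\xi,Y)$ is irreducible for all but finitely many $\xi\in\Q$. They reduce this to the curves parametrizing the factors of~$P$, bound the genera of these curves by an inequality of Guralnick and Shareshian~\cite{GS07}, and apply Faltings' theorem. They conclude with the gap principle of~\cite{BMM26}. The irreducibility statement, for doubly transitive groups, is also in M\"uller~\cite{Mu02}, who compares genera by means of permutation characters; see also Guralnick~\cite{Gu03}. None of these results is used below.

Our proof of Theorem~\ref{thgen} has three steps.
\begin{enumerate}
\item If $u(\alpha_n)$ has degree~$m$ for large~$n$, then $u(\lambda)\in U_m$. This takes one application of Liouville's inequality. The choice of~$n$ in it is the familiar one behind the gap principle \cite{Le53,BMM26}.

\item Otherwise, take a regular differential $f\,dz$ of $\Q(z,u)$. For infinitely many~$n$, the trace of $f(\alpha_n)$ is the value $s(\alpha_n)$ of a single algebraic function~$s$. The differential $s\,dz$ is regular and non-zero, so~$s$ has positive genus. Such traces go back to Abel; here they replace both the reduction and the inequality of Guralnick and Shareshian.

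\item Theorem~\ref{thirr} forbids this. It is much weaker than the finiteness of rational points, because each~$\alpha_n$ is very close to a rational number of far smaller height.
\end{enumerate}

Theorem~\ref{thirr} is a form, with a moving target, of the inequality behind Siegel's theorem on integral points~\cite{Si29}. Vojta~\cite{Vo96} treated moving targets in a fixed number field, whereas ours lie in varying fields. Our proof borrows from the Diophantine approximation proofs of Mordell's conjecture. The nearly parallel points $\bp,\bp'$ come from Vojta~\cite{Vo91}, the use of $\bp'-a\bp$ from Faltings~\cite{Fa91}, and the treatment of the first non-zero Taylor coefficient from Bombieri~\cite{Bo90}. Our situation is easier than theirs: the auxiliary function has bounded degree in one variable, as in Thue~\cite{Th09}. So counting coefficients replaces intersection theory, and one Wronskian replaces Roth's lemma and its relatives.

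\section{Preliminaries}
\label{sprem}

\subsection{Heights and differentials}

We use the basic properties of heights~\cite[Chapter~1]{BG06}, including Northcott's theorem and Liouville's inequality $|\eta|\ge e^{-k\height(\eta)}$ for a non-zero algebraic~$\eta$ of degree at most~$k$.

For a finite extension~$K$ of $\Q(z)$, let $\Omega(K)$ be the $\Q$-vector space of those $f\in K$ for which $f\,dz$ is regular at every place. We need three standard facts.
\begin{itemize}
\item The dimension of $\Omega(K)$ is the genus of~$K$ times the degree of its constant field over~$\Q$.

\item If $M/K$ is finite, then $\Omega(K)=K\cap\Omega(M)$. Indeed, on passing to a place of~$M$, the number $\operatorname{ord}(f\,dz)+1$ is multiplied by the ramification index.

\item A $\Q$-irreducible plane curve with infinitely many rational points is absolutely irreducible; that is, its function field has constant field~$\Q$.
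\end{itemize}

\subsection{A criterion for $U_m$-values}

Let~$\lambda$ be an $\LL$-number. For $T>h_0$, let $n=n(T)$ be the least index with $h_{n+1}\ge T$. Then $n(T)\to\infty$ as $T\to\infty$, and
\begin{equation}
\label{escale}
h_n<T\le Av_nh_n .
\end{equation}

\begin{proposition}
\label{prcrit}
Let~$u$ be an algebraic function of degree~$m$, defined and non-constant near~$\lambda$. If $u(\alpha_n)$ has degree~$m$ for all large~$n$, then $u(\lambda)\in U_m$.
\end{proposition}

\begin{proof}
Put $\kappa:=u(\lambda)$ and $\beta_n:=u(\alpha_n)$. As $P(\lambda,\kappa)=0$ and $P\notin\Q[Y]$, the number~$\kappa$ is transcendental. For large~$n$, the polynomial $P(\alpha_n,Y)$ is proportional to the minimal polynomial of~$\beta_n$, so $\height(\beta_n)=O(h_n)$. Also $|\kappa-\beta_n|=O(e^{-v_nh_n})$, and $\height(\beta_n)\to\infty$ by Northcott's theorem. Hence~$\kappa$ is well approximable in degree~$m$.

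Now let~$\beta$ have degree less than~$m$ and large height, with $|\kappa-\beta|\le1$. For large~$n$, the number $P(\alpha_n,\beta)$ is non-zero, of height $O(h_n+\height(\beta))$ and of absolute value $O(|\lambda-\alpha_n|+|\kappa-\beta|)$. Liouville's inequality gives
$$
|\lambda-\alpha_n|+|\kappa-\beta|\ge 2e^{-c(h_n+\height(\beta))},
$$
with $c>0$ independent of~$n$ and~$\beta$. Take $n=n(T)$ with $T:=2Ac\height(\beta)$. Then $v_nh_n\ge2c\height(\beta)$ by~\eqref{escale}, and $v_n\ge2c$ because~$n$ is large. So $|\lambda-\alpha_n|\le e^{-c(h_n+\height(\beta))}$, and
$$
|\kappa-\beta|\ge e^{-c(h_n+\height(\beta))}\ge e^{-c(2Ac+1)\height(\beta)} .
$$
Thus~$\kappa$ is not well approximable in any degree below~$m$.
\end{proof}

\section{Proof of Theorem~\ref{throot}}

Let~$u$ be a branch of $Q^{1/m}$ near~$\lambda$. It has degree~$m$, since~$Q$ has a simple zero. By Proposition~\ref{prcrit}, it suffices to exclude that $u(\alpha_n)$ has some degree $k<m$ for infinitely many~$n$.

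For such~$n$, taking norms shows that $Q(\alpha_n)^k$ is an $m$th power in~$\Q$. Let~$p$ be a prime divisor of $m/\gcd(k,m)$. Then $Q(\alpha_n)$ is a $p$th power up to sign. So, for a suitable sign, some branch~$s$ of $(\pm Q)^{1/p}$ is rational at infinitely many~$\alpha_n$.

Let~$t$ be the number of points of~$\PP^1$ where the order of~$Q$ is not divisible by~$p$. Then $t\ge3$. For $p=2$ this is the hypothesis; for odd~$p$ it holds because the orders add up to~$0$, while two simple zeros contribute~$2$. By the Riemann--Hurwitz formula, $2\genus(s)=(t-2)(p-1)>0$, contrary to Theorem~\ref{thirr}. \qed

\medskip

Under the hypotheses of~\cite{BM26}, the same formula gives $\genus(s)\ge2$.

\section{Proof of Theorem~\ref{thgen}}
\label{sgen}

Suppose that $u(\alpha_n)$ has degree less than~$m$ for infinitely many~$n$. We shall find an algebraic function~$s$, with $\genus(s)\ge\genus(u)$, which is rational at infinitely many~$\alpha_n$. This contradicts Theorem~\ref{thirr} (or Faltings' theorem, if $\genus(u)\ge2$), and Proposition~\ref{prcrit} then completes the proof.

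Since~$\lambda$ is transcendental, $P(z,Y)$ has~$m$ distinct holomorphic roots $u_1=u,u_2,\dots,u_m$ near~$\lambda$. Put $M:=\Q(z,u_1,\dots,u_m)$. There is a proper subset $I\subset\{1,\dots,m\}$ such that, for infinitely many~$n$, the conjugates of $u(\alpha_n)$ are exactly the numbers $u_i(\alpha_n)$, $i\in I$. We keep only these~$n$.

Write $f\in\Q(z,u)$ as $R(z,u)$ with $R\in\Q(z)[Y]$, and set
$$
f_i:=R(z,u_i), \qquad f_I:=\sum_{i\in I}f_i .
$$
The $\Q$-linear map $f\mapsto f_I$ has three properties.
\begin{enumerate}
\item \textit{For large~$n$, the value $f_I(\alpha_n)$ is rational.} It is the trace of $R(\alpha_n,u(\alpha_n))$ from $\Q(u(\alpha_n))$ to~$\Q$.

\item \textit{If $f\in\Omega(\Q(z,u))$, then $f_I\in\Omega(M)$.} Indeed, the Galois group fixes~$z$ and permutes the places of~$M$, so it preserves $\Omega(M)$, and the~$f_i$ are the conjugates of~$f$.

\item \textit{The map is injective.} The Galois group is transitive on the subsets of a given size. (For~$\AAA_m$ we have $m\ge3$, since~$\AAA_2$ is intransitive, and then every subset is preserved by a transposition.) So $f_I=0$ implies $f_{I'}=0$ whenever $|I'|=|I|$. Comparing two subsets which differ in one element, we get $f_1=\dots=f_m$, and hence $f=0$.
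\end{enumerate}

Put $g:=\genus(u)$. Applying the map to~$g$ linearly independent elements of $\Omega(\Q(z,u))$, we obtain $\Q$-linearly independent $s_1,\dots,s_g\in\Omega(M)$ which are rational at~$\alpha_n$ for large~$n$. Let~$s$ be a $\Q$-linear combination of them with $\Q(z,s)=\Q(z,s_1,\dots,s_g)$. Then~$s$ is rational at infinitely many~$\alpha_n$, so $\Q(z,s)$ has constant field~$\Q$. Since $\Omega(\Q(z,s))$ contains $s_1,\dots,s_g$, we have $\genus(s)\ge g$. \qed

\begin{remark}
The theorem also holds for every doubly transitive Galois group. Only injectivity needs checking. Note that $1\in I$. Averaging the relation $f_I=0$ over the whole group, and then over the stabilizer of~$1$, gives
$$
f_1+\dots+f_m=0, \qquad f_1+\frac{|I|-1}{m-1}(f_2+\dots+f_m)=0 .
$$
As $|I|<m$, this forces $f_1=0$.
\end{remark}

\section{Irrational values in positive genus}
\label{sirr}

In this section we prove Theorem~\ref{thirr}. We pick two points where~$s$ is rational, construct an auxiliary function of two variables, and bound its first non-zero Taylor coefficient from above and from below.

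We use Siegel's lemma in its simplest form. If a homogeneous linear system has~$k$ unknowns, at most $k/2$ equations, and integer coefficients bounded by $B\ge1$, then it has a non-zero integer solution bounded by~$kB$.

We also use the following classical facts. A vector \textit{represents} a projective point if it is non-zero and gives its homogeneous coordinates.

\begin{proposition}
\label{prjac}
A smooth projective absolutely irreducible curve over~$\Q$, of positive genus and with a rational point, embeds over~$\Q$ in an abelian variety $J\subset\PP^r$ with the following properties.
\begin{enumerate}
\item There is a vector~$\Delta$ of quartic forms over~$\Z$ such that $\Delta(\bx)$ represents~$2\bp$ whenever~$\bx$ represents $\bp\in J(\C)$.

\item There is a matrix~$S$ of forms of bidegree $(2,2)$ over~$\Z$ such that, whenever $\bx,\bx'$ represent $\bp,\bp'\in J(\C)$, the matrix $S(\bx,\bx')$ has rank one, its non-zero columns represent $\bp'+\bp$, and its non-zero rows represent $\bp'-\bp$.

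\item The space $J(\Q)\otimes\R$ has finite dimension, and carries a Euclidean norm with $\height(\bp)=\|\bp\|^2+O(1)$ for $\bp\in J(\Q)$.
\end{enumerate}
\end{proposition}

Here~$J$ is the Jacobian, embedded by a high power~$\MM$ of a symmetric ample line bundle, so that the embedding is projectively normal. The first two items are the duplication and addition formulas: by the theorem of the cube, doubling pulls~$\MM$ back to~$\MM^4$, and $(\bp,\bp')\mapsto(\bp'+\bp,\bp'-\bp)$ pulls $\MM\boxtimes\MM$ back to $\MM^2\boxtimes\MM^2$. The third item is the Mordell--Weil theorem with the N\'eron--Tate height. See \cite[Chapters~8--10]{BG06}.

\subsection{Set-up}

Assume that the set~$E$ of those~$\alpha_n$ where~$s$ is rational is infinite. After multiplying~$s$ by an element of $\Z[z]$, we may assume that its minimal polynomial~$\Phi$ is monic in~$Y$, say of degree~$\ell$. The curve $\Phi=0$ has infinitely many rational points, so it is absolutely irreducible and Proposition~\ref{prjac} applies to its smooth model.

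The embedding in~$J$ is given by a vector~$\bff$ with entries in $\Z[z,s]$. Since~$\lambda$ is transcendental, there is a closed disc~$D$ centred at~$\lambda$ on which~$s$ is holomorphic and neither~$\bff(z)$ nor $\Phi'_Y(z,s(z))$ vanishes. Let $\varphi(z)\in J(\C)$ be the point represented by $\bff(z)$. The map~$\varphi$ is non-constant. Any two ample heights on a curve are comparable. So, after removing finitely many elements from~$E$, we have $E\subset D$, $\varphi(E)\subset J(\Q)$ and, for some $c\ge1$,
\begin{equation}
\label{ecomp}
c^{-1}\|\varphi(\xi)\|^2\le\height(\xi)\le c\|\varphi(\xi)\|^2 \qquad (\xi\in E).
\end{equation}

For $\xi\in E$, let $\mu(\xi)>0$ be such that $\mu(\xi)\bff(\xi)$ is a primitive integer vector. As~$\bff$ is bounded and bounded away from~$0$ on~$D$, we have
\begin{equation}
\label{emu}
\log\mu(\xi)=\|\varphi(\xi)\|^2+O(1).
\end{equation}

\begin{lemma}[Eisenstein]
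\label{leis}
For $\xi\in E$ there is a positive integer $q\le e^{O(\height(\xi)+1)}$ such that the Taylor series of $\mu(\xi)\bff(\xi+qX)$ has integer coefficients.
\end{lemma}

\begin{proof}
Call an integer \textit{small} if it is at most $e^{O(\height(\xi)+1)}$ in absolute value. The numbers $\xi$, $s(\xi)$ and $\mu(\xi)$ have small denominators. Hence a small multiple of $\Phi(\xi+X,s(\xi)+Y)$ lies in $\Z[X,Y]$. It has no constant term, and its coefficient~$q_1$ of~$Y$ is small and non-zero. Substitute $(q_1^2X,q_1Y)$ for $(X,Y)$ and divide by~$q_1^2$. We get an equation over~$\Z$ in which~$Y$ has coefficient~$1$, so its solution vanishing at $X=0$ lies in $X\Z[[X]]$. Therefore $s(\xi+q_1^2X)-s(\xi)\in X\Z[[X]]$. It follows that the coefficients of $\mu(\xi)\bff(\xi+q_1^2X)$ have a small common denominator~$q_2$. The constant terms are integers, so we may take $q=q_1^2q_2$.
\end{proof}

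\subsection{Choosing two points}

To $\xi\in E$ of large height attach its \textit{companion} $\rho:=\alpha_n$, where $n=n(\height(\xi))$. By~\eqref{escale}, we have $\height(\rho)<\height(\xi)\le Av_n\height(\rho)$. In particular $\rho\ne\xi$, and
$$
e^{-2\height(\xi)}\le|\xi-\rho|\le|\lambda-\xi|+e^{-v_n\height(\rho)} .
$$
Since $-\log|\lambda-\xi|/\height(\xi)\to\infty$, this gives $v_n\height(\rho)\le2\height(\xi)+O(1)$ and $|\xi-\rho|\le2e^{-\height(\xi)/A}$. With $\delta:=1/(2Ac)$, we obtain, for large $\height(\xi)$,
\begin{equation}
\label{eclose}
|\xi-\rho|\le e^{-\delta\|\varphi(\xi)\|^2}, \qquad \height(\rho)=o\bigl(\|\varphi(\xi)\|^2\bigr).
\end{equation}
We fix once and for all an integer
\begin{equation}
\label{ed}
d>2c\ell^2/\delta .
\end{equation}

Divide each $\varphi(\xi)$ by the power of~$2$ that brings its norm into $[1,2)$. By compactness, there is a sequence in~$E$ along which the quotients converge in $J(\Q)\otimes\R$, and the ratios of successive powers of~$2$ tend to infinity. Let $\xi,\xi'$ be consecutive terms, $\rho,\rho'$ their companions, and $a=2^\nu$ the corresponding ratio. Put
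$$
\bp:=\varphi(\xi), \qquad \bp':=\varphi(\xi'), \qquad H:=\|\bp'\|^2 .
$$
From now on, asymptotic notation refers to the pair moving along the sequence, and implied constants may depend on~$d$. We have $\|\bp'-a\bp\|=o(\|\bp'\|)$, so
\begin{equation}
\label{epar}
a^2\|\bp\|^2\sim H, \qquad \|\bp'+a\bp\|^2\sim4H .
\end{equation}
Since~$a$ and~$\|\bp\|$ tend to infinity, \eqref{ecomp} and~\eqref{eclose} show that
\begin{equation}
\label{esmall}
a^2, \quad \height(\xi), \quad a^2\height(\rho), \quad \height(\rho') \quad\text{are all } o(H).
\end{equation}

\subsection{The auxiliary function}

Consider the ring $\RR:=\Z[x,y,s(x),s(y)]$ of holomorphic functions on $D\times D$. It is a domain. As~$\Phi$ is absolutely irreducible, $\RR$ is free over $\Z[x,y]$ with basis $s(x)^is(y)^j$, $0\le i,j<\ell$. Thus $F\in\RR$ has~$\ell^2$ polynomial \textit{coordinates}. Let $\size F$ be the maximum of their degrees and of the logarithm of the sum of the absolute values of all their coefficients. Then
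$$
\size(FG)\le\size F+\size G+O(1), \qquad \max_{D\times D}|F|\le e^{O(\size F+1)} .
$$

Let~$\Delta^{\nu}$ be the $\nu$th iterate of~$\Delta$; its forms have degree $4^\nu=a^2$. Each application of~$\Delta$ takes size~$t$ to size at most $4t+O(1)$. Hence the entries of the matrix
$$
B(x,y):=S\bigl(\Delta^{\nu}(\bff(x)),\bff(y)\bigr)
$$
have size $O(a^2)$, and their coordinates have bounded degree in~$y$. The non-zero columns of~$B$ represent $\varphi(y)+a\varphi(x)$, and the non-zero rows represent $\varphi(y)-a\varphi(x)$.

Number the coordinates so that the $0$th coordinate of $\bp'+a\bp$ is largest in absolute value. Near $(\xi,\xi')$, let $(\sigma_0,\dots,\sigma_r)$ be the holomorphic coordinates of $\varphi(y)+a\varphi(x)$ with $\sigma_0=1$. There the $0$th row of~$B$ is non-zero, and the $j$th row is~$\sigma_j$ times the $0$th.

Since $\varphi(y)-a\bp$ is not constant, there are two columns $(U_j)$ and $(V_j)$ of~$B$ such that $V_0(\xi,y)/U_0(\xi,y)$ is a non-constant function of~$y$. In particular, $V_0/U_0$ is transcendental over $\C(x)$.

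Put $L:=\lfloor2\ell^2a^2/d\rfloor$. For $Q_0,\dots,Q_d\in\Z[x]$ of degree at most~$L$, not all zero, set
$$
F_j:=\sum_{i=0}^dQ_i(x)\,U_j^{d-i}V_j^{i}, \qquad F:=F_0 .
$$
Then $F\ne0$, and $F_j=\sigma_j^dF$ near $(\xi,\xi')$.

We require that each coordinate of~$F$, after the substitution $y=\rho'$, be divisible by $(x-\rho)^{a^2}$. These are~$\ell^2a^2$ linear equations in the $(d+1)(L+1)>2\ell^2a^2$ coefficients of the~$Q_i$. With denominators cleared, their coefficients are bounded by
$$
e^{O(a^2+a^2\height(\rho)+\height(\rho'))}=e^{o(H)} .
$$
Siegel's lemma gives a solution with $\size F=o(H)$. For this solution, $F(x,\rho')$ vanishes to order at least~$a^2$ at $x=\rho$.

\subsection{The order of vanishing}

Let~$\tau$ be the order of $F(x,\xi')$ at $x=\xi$. We claim that~$\tau$ is finite and that
\begin{equation}
\label{etau}
\tau\height(\xi)=o(H).
\end{equation}

Let $N\in\Z[x,y]$ be the determinant of multiplication by~$F$ on~$\RR$. It is non-zero, divisible by~$F$ in~$\RR$, of size $o(H)$, and of bounded degree in~$y$. The polynomial $N(x,\xi')$ is non-zero, because~$\xi'$ has height at least $H/c$ and so is not a root of a non-zero integer polynomial with coefficients bounded by $e^{o(H)}$. Hence~$\tau$ is finite, and $N(x,\xi')$ vanishes at~$\xi$ to order at least~$\tau$.

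Among the coefficients of~$N$ as a polynomial in~$y$, choose a basis of their $\Q$-span. It has $t=O(1)$ elements, and its Wronskian $W\in\Z[x]$ is non-zero, with coefficients bounded by $e^{o(H)}$. Replacing a suitable element of the basis by $N(x,\xi')$ multiplies~$W$ by a non-zero constant. So~$W$ vanishes at~$\xi$ to order at least $\tau-t$. By Gauss's lemma, $(\tau-t)\height(\xi)\le o(H)$, and~\eqref{etau} follows from~\eqref{esmall}.

\subsection{Two estimates}

Let $\theta\ne0$ be the coefficient of $(x-\xi)^\tau$ in the Taylor series of $F(x,\xi')$.

\paragraph{Upper bound.}
We have $|F|\le e^{o(H)}$ on $D\times D$, and the points $\xi,\xi',\rho,\rho'$ tend to the centre of~$D$. Put $\eps:=e^{-\delta\|\bp\|^2}$. On the circle $|x-\xi|=\eps$ we have $|x-\rho|\le2\eps$ by~\eqref{eclose}. There Schwarz's lemma gives
$$
|F(x,\rho')|\le e^{o(H)}\eps^{a^2}, \qquad |F(x,\xi')-F(x,\rho')|\le e^{o(H)}|\xi'-\rho'| .
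$$
By~\eqref{epar} and~\eqref{eclose}, both bounds are at most $e^{-\delta H+o(H)}$. Also $\eps^{-\tau}=e^{o(H)}$ by~\eqref{ecomp} and~\eqref{etau}. Cauchy's inequality now yields
\begin{equation}
\label{eupper}
\log|\theta|\le-\delta H+o(H).
\end{equation}

\paragraph{Lower bound.}
Let~$b$ be the denominator of~$\xi$, let~$q$ be as in Lemma~\ref{leis}, and put
$$
\Lambda:=b^{L}\,\mu(\xi)^{2da^2}\mu(\xi')^{2d} .
$$
Each $U_j^{d-i}V_j^i$ is an integer form of degree $2da^2$ in $\bff(x)$ and of degree~$2d$ in $\bff(y)$. Hence $\Lambda F_j(\xi+qX,\xi')\in\Z[[X]]$. Taking the coefficient of~$X^\tau$, we find that the numbers
$$
\Lambda q^\tau\theta\,\sigma_j(\xi,\xi')^d \qquad (0\le j\le r)
$$
are integers. They represent a projective point of height $d\height(\bp'+a\bp)$, and the $0$th is the largest in absolute value. Therefore, by~\eqref{epar},
$$
\log(\Lambda q^\tau|\theta|)\ge d\height(\bp'+a\bp)=4dH+o(H).
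$$
On the other hand, \eqref{emu}, \eqref{epar}, \eqref{esmall} and~\eqref{etau} give
$$
\log(\Lambda q^\tau)\le L\height(\xi)+4dH+o(H).
$$
The terms $4dH$ cancel. Using~\eqref{ecomp} and~\eqref{epar} once more, we obtain
$$
\log|\theta|\ge-L\height(\xi)-o(H)\ge-\frac{2c\ell^2}{d}H-o(H).
$$
By~\eqref{ed}, this contradicts~\eqref{eupper}, which proves Theorem~\ref{thirr}. \qed

\section{Proof of Theorem~\ref{thcomplex}}

We follow~\cite{BM26}, where the key point, due to Wilms, is that $\gamma-\bar\gamma$ has degree $m(m-1)$. The case analysis made there can be replaced by a standard extremal argument (compare~\cite{Sm86}).

Choose an $\R$-linear form $\C\to\R$ taking distinct values at the conjugates of~$\gamma$. Let~$\gamma'$ and~$\gamma''$ be the conjugates where it is largest and smallest. No other ordered pair of conjugates has difference $\gamma'-\gamma''$. By double transitivity, all $m(m-1)$ differences of distinct conjugates are then distinct and conjugate to each other. So $\gamma-\bar\gamma$ has degree $m(m-1)$.

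If~$\beta$ has degree less than~$m$, then $\beta-\bar\beta$ has degree at most $(m-1)^2$, and so differs from $\gamma-\bar\gamma$. As~$\lambda$ is real, Liouville's inequality gives
$$
2|\lambda+\gamma-\beta|\ge|(\gamma-\bar\gamma)-(\beta-\bar\beta)|\ge e^{-O(\height(\beta)+1)} .
$$
Finally, for $\alpha\in\Q$ the number $\alpha+\gamma$ has degree~$m$ and height $\height(\alpha)+O(1)$. So the rational approximations to~$\lambda$ show that $\lambda+\gamma$ is well approximable in degree~$m$. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BM26}
Yu.~Bilu and D.~Marques, \emph{Values of algebraic functions at Liouville numbers}, arXiv:2604.08818 (2026).

\bibitem{BMM26}
Yu.~Bilu, D.~Marques, and C.~G. Moreira, \emph{Values of generalized Liouville power series at algebraic numbers}, Funct. Approx. Comment. Math. (2026).

\bibitem{Bo90}
E.~Bombieri, \emph{The Mordell conjecture revisited}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{17} (1990), 615--640.

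\bibitem{BG06}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{CMT21}
A.~P. Chaves, D.~Marques, and P.~Trojovsk\'y, \emph{On the arithmetic behavior of Liouville numbers under rational maps}, Bull. Braz. Math. Soc. (N.S.) \textbf{52} (2021), 803--813.

\bibitem{Fa83}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Fa91}
G.~Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. (2) \textbf{133} (1991), 549--576.

\bibitem{Gu03}
R.~M. Guralnick, \emph{Monodromy groups of coverings of curves}, Galois groups and fundamental groups, MSRI Publ., vol.~41, Cambridge University Press, 2003, pp.~1--46.

\bibitem{GS07}
R.~M. Guralnick and J.~Shareshian, \emph{Symmetric and alternating groups as monodromy groups of Riemann surfaces.~I}, Mem. Amer. Math. Soc. \textbf{189} (2007), no.~886.

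\bibitem{Le53}
W.~J. LeVeque, \emph{On Mahler's $U$-numbers}, J. London Math. Soc. \textbf{28} (1953), 220--229.

\bibitem{Mu02}
P.~M\"uller, \emph{Finiteness results for Hilbert's irreducibility theorem}, Ann. Inst. Fourier \textbf{52} (2002), 983--1015; see Section~5.3 of arXiv:math/0109071.

\bibitem{Si29}
C.~L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss., Phys.-Math. Kl. (1929), no.~1.

\bibitem{Sm86}
C.~J. Smyth, \emph{Additive and multiplicative relations connecting conjugate algebraic numbers}, J. Number Theory \textbf{23} (1986), 243--254.

\bibitem{Th09}
A.~Thue, \emph{\"Uber Ann\"aherungswerte algebraischer Zahlen}, J. Reine Angew. Math. \textbf{135} (1909), 284--305.

\bibitem{Vo91}
P.~Vojta, \emph{Siegel's theorem in the compact case}, Ann. of Math. (2) \textbf{133} (1991), 509--548.

\bibitem{Vo96}
P.~Vojta, \emph{Roth's theorem with moving targets}, Amer. J. Math. \textbf{118} (1996), 989--996.

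\end{thebibliography}
}

\end{document}
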